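# FOLDING AND THE CANONICAL DECOMPOSITION OF ONCE-PUNCTURED TORUS BUNDLES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The convex hull construction of Epstein and Penner [5] cuts a cusped hyperbolic 3-manifold of finite volume into convex ideal polyhedra. Once-punctured torus bundles form one of the few infinite families for which the outcome is known. Each carries an ideal triangulation, due to Floyd and Hatcher [6], that can be read off from its monodromy (see §2). This paper gives a short proof of the following theorem of Lackenby [11].

**Theorem 1.** *For every hyperbolic once-punctured torus bundle over the circle, the Epstein–Penner decomposition coincides with the monodromy ideal triangulation.*

The subject goes back to Jørgensen [9]. Akiyoshi [1] proved Theorem 1 by combining the analysis of Ford domains developed in [2] with work of Minsky [13]. Guéritaud's method [7, 8] realises the triangulation geometrically by maximising volume, and then checks convexity in Minkowski space. A related uniqueness theorem, for veering triangulations, is due to Schleimer and Segerman [15]. Lackenby's proof is topological and yields two stronger statements, which we also prove.

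As in [11], the bundle $M$ is orientable. The elliptic involution of the fibre extends to a fibre-preserving involution $\iota$ of $M$. It is standard that the hyperbolic metric can be chosen so that $\iota$ is an isometry (for instance by the orbifold theorem [3]). Then $\iota$ preserves the canonical decomposition, and Theorem 1 is a case of the following.

**Theorem 2.** *Up to equivariant isotopy, the monodromy ideal triangulation is the only $\iota$-invariant decomposition of a hyperbolic once-punctured torus bundle into straight ideal polyhedra.*

An ideal polyhedral decomposition is *angled* if each polyhedron is given the combinatorics and the dihedral angles $\theta\in(0,\pi)$ of a convex ideal hyperbolic polyhedron, so that the angles around each edge sum to $2\pi$. The gluings need not be isometries. By Rivin's theorem [14], this agrees with the definition in [11]. We use two properties of each polyhedron:

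* the sum of $\pi-\theta$ along any cycle in its dual graph is at least $2\pi$, with equality for the cycle around an ideal vertex;
* two distinct faces with two common ideal vertices share an edge joining those vertices.

Straight decompositions are angled, so it is enough to prove the next result.

**Theorem 3.** *Every $\iota$-invariant angled decomposition of a once-punctured torus bundle is carried to the monodromy ideal triangulation by an equivariant ambient isotopy.*

The plan is to take an invariant fibre of least weight in the infinite cyclic cover and push it downwards, one edge at a time. An area count shows that if it gets stuck, then the edges not lying above it form a *barrier*: a half-infinite subcomplex of the dual spine that admits no collapse. A folding argument shows that there cannot be barriers in both vertical directions. So in one direction the fibre goes on for ever. Every edge that it passes is reversed by $\iota$, and a count of cells identifies the decomposition.

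This dispenses with the three main technical parts of [11]: equivariant thin position, the analysis of fairly normal discs with face compressions, and the Morse theory on the faces. We keep from Lackenby the combinatorial area [10], its non-negativity, and the closing count of cells [11], all of which are proved again below. Folding is due to Stallings [16]. The curvature of subgraphs of links, and its use with immersed compact cores, come from Wise [19]. The observation that a fold leaves a cut point in a link underlies Whitehead's lemma, as used for example by Louder and Wilton [12]. Barriers are a dual counterpart of spun normal fibres, for which see [18, 4]. The new steps are Lemmas 8 and 9.

## 2. The monodromy ideal triangulation

Let $T$ be the compact torus with one hole. An ideal triangulation of $T$ has three arcs and two triangles. An *elementary move* replaces one arc by the other diagonal of the square formed by the two triangles. The isotopy classes of ideal triangulations, joined by elementary moves, form a tree, and an Anosov monodromy translates along a unique line in this tree.

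Realise each move on this line by an ideal tetrahedron whose two bottom faces form the old triangulation and whose two top faces form the new one. The resulting stack triangulates the infinite cyclic cover $N=T\times\mathbb R$. Its quotient by the deck translations is the *monodromy ideal triangulation* of $M$. We take all the arcs and tetrahedra to be $\iota$-invariant, and the result is then well defined up to equivariant isotopy.

We will work mostly in $N$. There $\iota$ preserves each level $T\times\{t\}$ and commutes with the deck translations. It acts freely on the annulus $\partial N$, and so it preserves no arc or disc in $\partial N$.

## 3. Normal slices

Fix a decomposition as in Theorem 3, truncate its ideal vertices, and lift it to $N$. Faces and edges in $\partial N$ are called *boundary* faces and edges, and the others are *interior*. The interior edges around an interior face, counted with multiplicity, are its *sides*.

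An arc in an interior face is *normal* if its ends lie on distinct non-adjacent edges of that face. A curve or surface transverse to the cells is *normal* if it meets the interior faces only in normal arcs. The pieces into which the interior faces cut a surface are its *regions*, and its arcs in the boundary faces are *boundary arcs*.

The *length* of a curve on a polyhedron is the sum of $\pi-\theta$ over its crossings with interior edges, plus $\pi$ for each boundary arc. The *area* of a region $R$ is
$$a(R)=\operatorname{length}(\partial R)-2\pi\chi(R).$$
Give $R$ the angle $\theta$ at each crossing and right angles at the ends of each boundary arc. The length of $\partial R$ is then the sum of its exterior angles. Suppose that a compact surface $S$ is a union of regions, and that $\partial S$ consists of boundary arcs and $j$ further disjoint arcs that miss the interior edges. Then $S$ has $2j$ right-angled corners, and the Gauss–Bonnet formula gives
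$$\sum_{R\subset S}a(R)=\pi j-2\pi\chi(S).\tag{1}$$

**Lemma 4.** *A normal closed curve on a polyhedron that meets an interior face has length at least $2\pi$. Hence a connected surface with such a curve in its boundary has non-negative area.*

*Proof.* If the curve has two or more boundary arcs, there is nothing to prove. If it has none, it defines a closed path without backtracking in the dual graph, and this path contains a cycle.

Suppose it has one boundary arc, at the ideal vertex $x$. The rest of the curve defines a non-empty path without backtracking, whose first and last edges are not on the cycle around $x$. Close this path up along the shorter part of that cycle, which has length at most $\pi$. The result again contains a cycle. $\square$

A *bigon* is a disc region with two boundary arcs and no crossings. A region of area zero with at least two boundary arcs is a bigon.

A *slice* is an $\iota$-invariant surface in $N$ that is transverse to the cells and properly isotopic to $T\times\{0\}$. Slices exist by equivariant general position. A slice divides $N$ into a part above it and a part below it, each preserved by $\iota$. Its *weight* is its number of intersections with interior edges. By (1), a normal slice has total area $2\pi$.

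Call a curve in an interior face *trivial* if it is a circle, or an arc with both ends on one boundary edge.

**Lemma 5.** *A slice of least weight can be made into a normal slice of least weight by a modification whose only effect in the interior faces is to erase the trivial curves.*

*Proof.* Surger along the discs that the trivial curves cut off in the faces, innermost first, treating each disc together with its image under $\iota$. A slice is incompressible and boundary-incompressible, so the result is a slice $F$ together with some spheres and discs. By minimality of weight, the spheres and discs miss the interior edges, and so they are normal. They have negative area by (1), so by Lemma 4 they miss the interior faces. Discard them.

Suppose that $F$ still has a non-normal arc. An outermost one cuts off a disc $D$ in a face, which meets a side in a segment $\lambda$. If $D$ and $\iota D$ are equal or disjoint, push $F$ across them. Otherwise they meet exactly in $\lambda$, which is reversed by $\iota$. Then $D\cup\iota D$ is an invariant disc with boundary on $F$, and we surger along it and discard the resulting sphere. Either operation gives a slice of smaller weight, which is impossible. $\square$

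A *return* is a boundary arc with both ends on the same edge of its boundary face. A slice is *tight* if it is normal, has least weight, and has no returns.

Suppose a normal slice of least weight has a return. Push an outermost return and its image across the boundary edges, and then apply Lemma 5. In the interior faces, each push joins the two arcs that ended at the ends of the return. The number of intersections with boundary edges goes down, so repetition leads to a tight slice. We call this process *tightening*. It changes nothing near the interior edges.

## 4. Barriers in the dual spine

Let $X\subset N$ be the 2-complex dual to the decomposition. Its vertices, 1-cells and 2-cells correspond to the polyhedra, interior faces and interior edges. It is a spine of $N$, so $\pi_1X$ is free of rank two. The link of a vertex is the dual graph of the corresponding polyhedron. Each corner of a 2-cell carries a dihedral angle $\theta$, and these sum to $2\pi$ over the 2-cell.

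The *valence* of a 1-cell in a 2-complex is the number of times that 2-cells run over it. A union of closed 2-cells is *fat* if each of its 1-cells has valence at least two. A *lower barrier* is a fat subcomplex of $X$ that contains all sufficiently low cells and no sufficiently high ones. An *upper barrier* is defined in the opposite way. The goal of this section, which makes no use of $\iota$, is the following.

**Proposition 6.** *$X$ cannot contain both a lower barrier and an upper barrier.*

All complexes in this section come with a combinatorial map to $X$, and all maps between them commute with these. A complex is *immersed* if its map to $X$ is injective on each link. For a link, or a subgraph of one, put
$$\kappa(L)=2\pi-\pi\,\#\{\text{vertices of }L\}+\sum_{\text{edges of }L}\theta .$$
Write $\kappa(v)$ for the value on the link of $v$. If this is zero for all but finitely many vertices of $Y$, write $\kappa(Y)$ for the sum. Each vertex and each 2-cell contributes $2\pi$ to this sum, and each 1-cell contributes $-2\pi$. In particular $\kappa(Y)=2\pi\chi(Y)$ when $Y$ is finite.

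**Lemma 7.** *If a subgraph $L$ of a link of $X$ contains a cycle, then $\kappa(L)\le0$. Equality holds when $L$ is the whole link.*

*Proof.* Let $L$ have $V$ vertices and $E$ edges. It cuts the sphere into at least $E-V+2$ pieces. The frontier of each piece contains a cycle, and each edge borders at most two pieces. So $\sum(\pi-\theta)\ge\pi(E-V+2)$, which says that $\kappa(L)\le0$. For the whole link, the pieces correspond to the ideal vertices, and each step is an equality. $\square$

An *expansion* of a complex $Z$ is a complex built from $Z$ by finitely many steps of two kinds:

* attach a 1-cell by one end, the other end being a new vertex;
* attach a 1-cell by both ends, together with a 2-cell that runs over it exactly once.

The reverse steps are *collapses*. None of these steps changes the total curvature $\kappa$. Any non-empty set of the 2-cells added to $Z$ runs exactly once over some 1-cell outside $Z$, as one sees by considering the last of them to be attached.

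**Lemma 8.** *Let $Z$ be connected, fat and immersed, with $\kappa(Z)\ge-\pi$. Then every expansion of $Z$ maps to an immersed expansion of $Z$, by a map that is the identity on $Z$.*

*Proof.* It suffices to map an expansion $Y$ that is not immersed to an expansion with fewer cells outside $Z$. We need only do this for the first stage of its construction that is not immersed, since the later cells can be attached to the result. So assume that $Y$ is obtained in one step from an immersed expansion $W$.

If the step is of the first kind, the new 1-cell duplicates a 1-cell of $W$, and $Y$ retracts onto $W$. So let $Y=W\cup s\cup\sigma$, where $\partial\sigma$ consists of the new 1-cell $s$ and a path $\gamma$ in $W$. Suppose that a corner of $\sigma$ has the same vertex and the same image as a corner of a 2-cell $\sigma'$ of $W$. Since $W$ is immersed, $\gamma$ then runs along $\partial\sigma'$, and again $Y$ retracts onto $W$.

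Otherwise an end of $s$ duplicates an end of a 1-cell $s'$ of $W$. Say that $s$ runs from $q$ to $p$, and that $s'$ runs from $q$ to $p'$ with the same image. Let $Y'$ be obtained by identifying $s$ with $s'$. We will show that $Y'$ is an expansion of $Z$.

Collapse $Y'$ as far as possible, to a complex $Y''$. This contains the image of $Z$, because $Z$ is fat. No link of $Y''$ has a vertex of valence one, and each link either contains a cycle or consists of at least two isolated points. So $\kappa\le0$ at every vertex where $Y''$ is immersed.

If $p=p'$, then $Y''$ is immersed and $\kappa(Y'')=\kappa(Z)+2\pi>0$, which is a contradiction. So $p\ne p'$ and $\kappa(Y'')=\kappa(Z)$. Moreover $Y'$ is immersed except possibly at the vertex $v$ formed from $p$ and $p'$. The link of $v$ consists of two disjoint graphs, one from $p$ and one from $p'$, joined by a single corner of $\sigma$. Each of the two graphs embeds in a link of $X$.

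Suppose that $\sigma$ survives in $Y''$. Let $L$ and $L'$ be what remains of the two graphs, and let $\theta$ be the angle at the joining corner. The link has no vertex of valence one, so both $L$ and $L'$ contain cycles. By Lemma 7,
$$\kappa(Y'')\le\kappa(v)=\kappa(L)+\kappa(L')-2\pi+\theta<-\pi,$$
contrary to hypothesis.

So every 2-cell of $Y''$ comes from $W$. Since $Y''$ has no 1-cell of valence one, they all come from $Z$. Thus $Y''$ is obtained from $Z$ by possibly identifying two vertices, and possibly attaching a finite graph with no free ends. Either operation would lower $\kappa$. Hence $Y''=Z$, and $Y'$ is an expansion of $Z$. $\square$

*Proof of Proposition 6.* Suppose that both barriers exist. We first construct a complex to which Lemma 8 applies.

A generic level $T\times\{t\}$ meets $X$ in a finite graph $J$, which divides $X$ into a lower part $X_-$ and an upper part. Translate the lower barrier far up and the upper barrier far down, so that at each 1-cell one of them contains all the adjacent 2-cells. The 2-cells that they share then form a finite fat complex. If we translate far enough, this has a component $B$ that carries $\pi_1X$ and contains a neighbourhood of $J$.

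The kernel of $\pi_1B\to\pi_1X$ is normally generated by finitely many loops. Attach van Kampen diagrams over $X$ along these loops. Then fold: identify duplicate 1-cells with a common initial vertex, and duplicate 2-cells with a common boundary, for as long as possible. Folding is surjective on fundamental groups, so we obtain a finite immersed complex that contains $B$ and whose fundamental group maps isomorphically to $\pi_1X$.

Now collapse as far as possible, delete the 1-cells of valence zero, and let $K$ be the component containing $B$. This replaces the fundamental group by a free factor that contains the image of $\pi_1B$, and so does not change it. Thus $K$ is fat and immersed, and
$$\kappa(K)=2\pi\chi(K)\ge-2\pi .$$

Near $J\subset B$, the complex $K$ coincides with $X$. Every loop in $K$ is homotopic into $B$, and so has zero algebraic intersection with $J$. Hence $J$ divides $K$ into a lower part $K_-$ and an upper part $K_+$. The vertices in one of these have total curvature at least $-\pi$, and by symmetry we may assume it is $K_+$. Then
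$$Z=X_-\cup_JK_+$$
satisfies the hypotheses of Lemma 8. It contains $X_-\cup B$ and only finitely many other cells.

Put $Y_0=Z$, and suppose that an immersed expansion $Y_n$ of $Z$ has been defined. Compared with $X$, only finitely many corners are missing from its links. For each missing corner, attach a polygon mapping to the corresponding 2-cell of $X$, by the vertex at that corner. The result is an expansion of $Z$, and Lemma 8 maps it to an immersed expansion $Y_{n+1}$.

The direct limit of the $Y_n$ maps to $X$ bijectively on each link, so it is a covering space. It is connected and carries $\pi_1X$, so it is $X$ itself. Therefore any subcomplex of $X$ consisting of $X_-\cup B$ and finitely many other cells lifts to some $Y_n$. Apply this to a translate of the lower barrier that is high enough to contain $X_-\cup B$ and some 2-cell outside the image of $Z$. Its lift is a fat subcomplex of an expansion of $Z$, with a 2-cell outside $Z$. This is impossible. $\square$

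## 5. Sweeping past the interior edges

After reversing the vertical direction if necessary, we may assume that $X$ has no lower barrier.

A *lower rectangle* for a slice $F$ is a rectangle in an interior face, cut off by an arc of $F$ parallel to a side, that lies below $F$ and meets $F$ only in that arc.

**Lemma 9.** *Every tight slice $F$ has a lower rectangle.*

*Proof.* Suppose that $F$ has none.

*Claim.* No segment of a boundary edge has both ends on $F$ and its interior below $F$.

Such a segment $\beta$ cuts off a disc $H$ from the part of $\partial N$ below $F$. Choose $\beta$ so that $H$ is minimal under inclusion. Then $H$ contains no other such segment, and it is disjoint from $\iota H$.

The boundary edges cut $H$ into discs, which we call *tiles*. Define the area of a tile as for a region: count $\pi$ for each arc of $\partial F$ in its boundary, add $\pi-\theta$ for each vertex of the boundary face that it contains, and subtract $2\pi$. The computation giving (1) applies to $H$ with $j=1$, so the tiles have total area $-\pi$.

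Let $Q$ be the tile containing $\beta$. Its boundary alternates between arcs of $\partial F$ and segments of the perimeter of the boundary face. Since $F$ has no returns, there are at least two of each. By minimality, each segment other than $\beta$ contains a vertex. Hence $a(Q)>0$, and the other tiles of $H$ have total area less than $-\pi$. The same holds for $\iota H$.

In each polyhedron, glue the tiles of $H\cup\iota H$ other than $Q$ and $\iota Q$ to the regions of $F$, along their common boundary arcs. Each gluing removes two boundary arcs and lowers the Euler characteristic by one, so it preserves area. The resulting surfaces therefore have total area less than $2\pi-\pi-\pi=0$.

We check that their boundary curves are normal, which contradicts Lemma 4. Push the parts that run along boundary edges slightly into the interior faces. A whole boundary edge becomes a normal arc. Every other arc comes from an arc $\alpha$ of $F$, by possibly sliding one or both ends along a boundary edge onto an adjacent side. Each slide follows a segment whose interior lies below $F$. If an end slides onto the side $e$, the result can fail to be normal only if $\alpha$ is parallel to $e$. In that case no arc of $F$ lies between $\alpha$ and $e$, since such an arc would be parallel to $e$ and would end on that segment. So $\alpha$ would cut off a lower rectangle. This proves the claim.

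Let $U$ be the set of interior edges that do not lie entirely above $F$. The dual 2-cells do not form a lower barrier, so some interior face $f$ has exactly one side $e$ in $U$. Take a component of the part of $f$ below $F$. It is bounded by arcs of $F$ and segments of $\partial f$. By the claim, each segment meets a side. So each segment meets $e$ and lies in the union of $e$ and the two adjacent boundary edges. A normal arc with both ends in this union is parallel to $e$. The component is therefore a lower rectangle, which is a contradiction. $\square$

**Lemma 10.** *Let $D$ be a lower rectangle for a tight slice $F$, with side $e$. Then $\iota$ reverses $e$. Moreover $F$ can be pushed down past $e$, giving a normal slice of the same weight. In the interior faces, this only adds and removes innermost arcs parallel to $e$.*

*Proof.* Let $\alpha=D\cap F$. If $\iota\alpha=\alpha$, then $D$ and $e$ are invariant, and we push $F$ across $D$.

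Suppose that $\iota\alpha\ne\alpha$. The arc $\alpha$ is essential in $F$, since by (1) a disc cut off by it would have area $-\pi$. As $\iota$ acts by $-1$ on $H_1(F)$, the arcs $\alpha$ and $\iota\alpha$ are parallel, and they bound an invariant strip $S\subset F$. By (1), $S$ has area zero, and hence so does each of its regions.

The region of $S$ next to $\alpha$ has at least two boundary arcs, so it is a bigon. There are no returns, so its other arc lies in the other face of the polyhedron that contains $e$. The bigon cuts off a prism along $e$. This contains no other region of $F$, since such a region would miss $D$ and so have a return. Hence the other arc also cuts off a lower rectangle with side $e$.

Continuing across $S$, we reach $\iota D$. So $\iota e=e$, and the prisms form an invariant ball between $S$ and $e$. Push $F$ across this ball.

In both cases $\iota$ reverses $e$, because it fixes no point of $\partial N$. $\square$

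Start with any tight slice $F_0$. Given $F_k$, use Lemmas 9 and 10 to push it past an interior edge $e_k$, and tighten the result to obtain $F_{k+1}$.

**Proposition 11.** *The slices $F_k$ eventually lie below any given level. They have weight zero, and $\iota$ reverses every interior edge.*

*Proof.* The $F_k$ all cross the interior edges at the same points. At step $k$, the edge $e_k$ passes from below the slice to above it, and no other edge changes side. So the $e_k$ are distinct and lie below $F_0$, and hence they tend to the lower end of $N$.

The number of regions of $F_k$ that meet an interior edge is bounded independently of $k$. Every other region has area a multiple of $\pi$, so all but at most two of these are bigons. The two arcs of a bigon lie in distinct faces of its polyhedron, so it runs alongside an interior edge. Adjacent bigons run alongside the same edge. Since $F_k$ is connected, the polyhedra that it meets form a set of uniformly bounded diameter in $X$. One of them contains $e_k$, and the first assertion follows.

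The crossing points do not move, so there can be none. Every interior edge below $F_0$ is eventually above $F_k$. It is therefore one of the $e_k$, and is reversed by $\iota$. Finally, every interior edge has a translate below $F_0$. $\square$

## 6. Conclusion of the proof

**Lemma 12.** *If $\iota$ preserves an interior face, then it preserves the transverse orientation of that face.*

*Proof.* Suppose that $\iota$ preserves $f$ and reverses its transverse orientation. Since $\iota$ pairs off the boundary edges of $f$, this face has at least four sides. Translate $f$ so that it lies below $F_0$. We show that, throughout the construction of the $F_k$, every arc of the current normal slice in $f$ is parallel to a side, and the central part of $f$ stays below the slice. This contradicts Proposition 11.

The property is preserved by passing an edge. It is also preserved by joining arcs parallel to the same side and erasing trivial curves. So we need only rule out a return that connects arcs parallel to two different sides of $f$. Suppose there is such a return, in a region $R$ of a polyhedron $P$. Name the two sides $xy$ and $xz$ by their ideal vertices in $P$. Then $y$ and $z$ are distinct and non-adjacent, so $f$ is the only face of $P$ that contains both.

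The slice has weight zero and $a(R)\le2\pi$. By Lemma 4, a region other than a disc has area at least $4\pi$. So $R$ is a disc with at most four boundary arcs, three of which lie consecutively at $y$, $x$ and $z$.

If there are only three, then $R$ has an arc from $y$ to $z$. This lies in $f$ and is not parallel to a side, contrary to the inductive assumption.

If there are four, then $R$ is the only region of positive area, so $\iota$ preserves $R$ and $P$. It acts on $R$ as a half-turn, and so exchanges $y$ and $z$. It therefore preserves $f$ as a face of $P$, and with it the transverse orientation of $f$. This is again a contradiction. $\square$

*Proof of Theorem 3.* We finish with the count from [11]. Let the decomposition of $M$ have $n_1$ interior edges, $n_2$ interior faces and $n_3$ polyhedra. Since $\chi(M)=0$ and each polyhedron has at least four faces,
$$n_1=n_2-n_3\ge n_3,$$
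with equality only if every polyhedron is a tetrahedron.

By Proposition 11, the fixed set of $\iota$ meets each interior edge once. By Lemma 12, it meets each face in finitely many points. So the faces cut it into at least $n_1$ open arcs. Each arc lies in an invariant polyhedron, and a polyhedron contains at most one, since an involution of a ball has connected fixed set. Hence $n_3\ge n_1$. It follows that every polyhedron is an invariant tetrahedron.

The involution exchanges the ideal vertices of each tetrahedron in pairs. So the faces of the tetrahedron fall into two orbits, each forming a square on which $\iota$ acts as a half-turn. Since every edge is reversed, opposite sides of each square are identified so as to give a once-punctured torus. The two tori of a tetrahedron differ by an elementary move, and each orbit of faces is glued to exactly one other orbit.

As $N$ is connected, its tetrahedra therefore form a single bi-infinite stack, which follows a path in the tree of §2. The path never backtracks, since an edge of valence two cannot have angle sum $2\pi$. No arc persists for ever along it, since the edges have finite valence. The deck translation shifts the stack. So the decomposition is the monodromy ideal triangulation of a fibration of $M$ that has the same infinite cyclic cover, and the same involution, as the given one.

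It remains to compare the two fibrations. Two fibrations of a compact orientable 3-manifold over the circle that represent the same cohomology class are isotopic, as follows from [17]. Apply this to the fibrations induced on the exterior of the branch locus in $M/\iota$. The isotopy extends over the branch locus and lifts to an equivariant isotopy of $M$, which carries one fibration to the other. This proves Theorem 3, and with it Theorems 2 and 1. $\square$
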